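\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calA}{\mathcal A}
\newcommand{\calM}{\mathcal M}
\newcommand{\calT}{\mathcal T}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\DQF}{\mathcal D\mathrm{QF}}
\newcommand{\PDL}{\mathcal{PDL}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\coRE}{\mathsf{coRE}}
\newcommand{\LOGSPACE}{\mathsf{LOGSPACE}}
\newcommand{\PiE}{\Pi_2^{\mathsf{EXP}}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\supp}{\operatorname{supp}}

\title{Coherence in Dependence Logic:\\ Finite Structures and Constant-Depth Circuits}
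\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A formula of dependence logic is coherent if, whenever a team fails to satisfy it, some subteam of bounded size already fails. Barlag et al.\ recently proved that a quantifier-free formula is coherent exactly when it has a first-order rewriting that is correct on all structures, including the infinite ones. Model checking, however, concerns finite structures, on which the preservation theorem behind their proof is false. In this paper, we show that a rewriting on finite structures suffices. In fact, a quantifier-free formula is coherent if and only if its model-checking problem is in non-uniform $\AC$. This fails if universal quantifiers are allowed, and it fails for circuits of size $n^{O(\log n)}$. We then answer the two questions posed by Barlag et al. For every $k\geq2$, deciding $k$-coherence is $\coRE$-complete for quantifier-free formulas, and it is complete for the second level of the exponential hierarchy under many-one reductions for propositional formulas. Deciding whether a quantifier-free formula is coherent at all is $\Sigma^0_2$-complete.
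\end{abstract}

\section{Introduction}

In team semantics, which goes back to Hodges~\cite{Hodges}, a formula expresses a property of a set of assignments, called a \emph{team}. Väänänen's dependence logic~\cite{Vaananen} uses this semantics to add functional dependencies $\dep(\vec x,y)$ to first-order logic $\FO$. A team satisfies a disjunction if it can be split between the disjuncts. As a result, model checking can be hard even without quantifiers: Jarmo Kontinen~\cite{Kontinen} found a disjunction of three dependence atoms for which it is $\mathsf{NP}$-complete.

Kontinen also isolated a reason for model checking to be easy. A formula is \emph{$k$-coherent} if every team that fails it has a failing subteam with at most $k$ elements, and \emph{coherent} if this holds for some $k$. He showed that coherent quantifier-free formulas can be rewritten in $\FO$. Fröhlich, Kolaitis, and Meier~\cite{FKM} proved that a disjunction of two dependence atoms is coherent if and only if its model-checking problem is $\FO$-definable, and they left the case of general quantifier-free formulas open.

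Barlag et al.~\cite{Barlag} then proved that every $\FO$-rewritable quantifier-free formula is coherent. They require the rewriting to be correct on infinite structures too, because they apply the Łoś--Tarski theorem, which fails in the finite~\cite{Tait}. Their result therefore does not exclude an incoherent formula whose model-checking problem is $\FO$-definable, with or without a built-in order.

In this paper, we show that there is no such formula. Our main result (Corollary~\ref{cor:main}) is that, for a quantifier-free formula $\varphi$, the following are equivalent: (i) $\varphi$ is coherent; (ii) $\varphi$ is $\FO$-rewritable on finite structures; (iii) the model-checking problem for $\varphi$ is in non-uniform $\AC$. Thus coherence is the only possible reason for a quantifier-free formula to have constant-depth circuits of polynomial size. Two examples mark the limits of this statement. One is an incoherent universal formula that is $\FO$-rewritable on finite structures. The other is an incoherent quantifier-free formula with constant-depth circuits of size $n^{O(\log n)}$. The second example also shows that ``not in $\AC$'' cannot be strengthened to ``$\LOGSPACE$-hard''.

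We then consider the problem of deciding coherence. Barlag et al.\ showed that $k$-coherence of quantifier-free formulas is in $\coRE$ and asked whether it is decidable. We prove that it is $\coRE$-complete for every $k\geq2$, and that coherence itself is $\Sigma^0_2$-complete. For propositional dependence logic, they proved $\PiE$-completeness under bounded-truth-table reductions and asked for a many-one reduction. We give one.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:main} derives the main result from a switching lemma, which is proved in Section~\ref{sec:switch}. Section~\ref{sec:limits} contains the two examples. Section~\ref{sec:deciding} deals with deciding coherence.

\paragraph{Related work}
Rossman proved that the homomorphism preservation theorem holds in the finite, first by model theory~\cite{Rossman08} and later through $\AC$ lower bounds~\cite{Rossman16}. That theorem does not apply here, since identifying two values can repair a violated dependency. Failure of a formula is preserved only under injective homomorphisms, and finite preservation is known to break down in the presence of inequalities~\cite{AG}. We do borrow from~\cite{Rossman08} the idea of padding a structure with fresh copies of its small pieces. Reducing circuit depth while keeping witnesses of constant size is the method of Furst, Saxe, and Sipser~\cite{FSS} and of Ajtai~\cite{Ajtai}, and our reductions are in the spirit of random projections~\cite{HRST}. Dichotomies between $\FO$-definability and $\LOGSPACE$-hardness are known for constraint satisfaction problems with finite templates~\cite{LT} and with certain infinite templates~\cite{DW}. Our $\Sigma^0_2$-completeness result parallels the one for Datalog boundedness~\cite{GMSV}.

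\section{Preliminaries}\label{sec:prelim}

Vocabularies are finite and relational, and $[n]=\{1,\dots,n\}$. The formulas of $\DQF(\tau)$ are built with $\wedge$ and $\vee$ from first-order literals over $\tau$, including equalities and inequalities, and from dependence atoms $\dep(\vec x,y)$. We write $\DQF$ when $\tau$ is empty.

Let $\calA$ be a $\tau$-structure and let $T$ be a team, that is, a set of assignments of elements of $\calA$ to a fixed finite set of variables. A literal holds in $T$ if it holds under every $s\in T$. The atom $\dep(\vec x,y)$ holds if any two assignments in $T$ that agree on $\vec x$ agree on $y$. A conjunction holds if both conjuncts do. We have $\calA\models_T\varphi_1\vee\varphi_2$ if $T=T_1\cup T_2$ with $\calA\models_{T_i}\varphi_i$ for $i=1,2$. A formula $\forall x\,\varphi$ holds in $T$ if $\varphi$ holds in the team obtained by giving $x$ all possible values in each assignment. Propositional dependence logic $\PDL$ has the same connectives, with literals $p,\neg p$ and with assignments into $\{0,1\}$.

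We use three standard facts~\cite{Vaananen}. Satisfaction passes to subteams (\emph{downward closure}). It depends only on the values of the free variables. A first-order formula holds in a team if and only if it holds under each of its assignments.

\begin{definition}
Let $\varphi(x_1,\dots,x_r)$ be a formula, and let $\Rel(T)$ be the $r$-ary relation determined by a team $T$.
\begin{itemize}
\item $\varphi$ is \emph{$k$-coherent} if $\calA\not\models_T\varphi$ always implies $\calA\not\models_S\varphi$ for some $S\subseteq T$ with $|S|\leq k$. It is \emph{coherent} if it is $k$-coherent for some $k\geq1$.
\item $\varphi$ is \emph{$\FO$-rewritable} if there is a first-order sentence $\varphi^*$ such that $\calA\models_T\varphi$ is equivalent to $(\calA,\Rel(T))\models\varphi^*$ for all $\calA$ and $T$. It is \emph{$\FO$-rewritable in the finite} if this is required only for finite $\calA$.
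\item $\MC(\varphi)$ is the problem of deciding $\calA\models_T\varphi$, where $\calA$ has universe $[n]$ and the input consists of the characteristic vectors of $\Rel(T)$ and of the relations of $\calA$.
\end{itemize}
\end{definition}

Throughout, $\AC$ is the class of problems decided by non-uniform families of circuits of constant depth and polynomial size, with AND and OR gates of unbounded fan-in and with negations at the inputs. It contains every problem that is $\FO$-definable with arbitrary built-in relations.

\begin{theorem}[{\cite[Thm.~4.9]{Kontinen}}; see also \cite{Barlag}]\label{thm:kontinen}
Every coherent $\DQF(\tau)$-formula is rewritable to a universal first-order sentence.
\end{theorem}

\section{Coherence and constant-depth circuits}\label{sec:main}

In this section, we restate model checking as a colouring problem and show that colouring problems in $\AC$ have obstructions of bounded size.

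A \emph{fact} over a vocabulary $\sigma$ is an expression $R(\vec a)$ with $R\in\sigma$. An \emph{instance over $W$} is a set of facts whose arguments lie in the finite set $W$. A fact is \emph{on} a set or tuple $U$ if all its arguments are in $U$, and it \emph{meets} $U$ if one of them is. We write $H|U$ for the set of facts of $H$ on $U$.

\begin{definition}
A \emph{colouring problem} over $\sigma$ specifies a finite non-empty set of colours for each symbol and a family of \emph{conflicts}. A conflict is a set of one or two coloured facts, and the family is closed under injective renaming of elements. An instance is \emph{colourable} if its facts can be coloured so that no conflict arises. The problem is \emph{$k$-bounded} if every uncolourable instance has an uncolourable subset of at most $k$ facts.
\end{definition}

\begin{lemma}\label{lem:colour}
For every $\DQF(\tau)$-formula $\varphi$ there is a colouring problem with the following properties:
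\begin{enumerate}
\item If $\MC(\varphi)$ is in $\AC$, then so is colourability.
\item If the problem is $k$-bounded, then $\varphi$ is $k$-coherent.
\end{enumerate}
\end{lemma}
\begin{proof}
View $\varphi(x_1,\dots,x_r)$ as a monotone Boolean formula whose leaves are the occurrences of literals and dependence atoms. A colour is a set of leaves that makes this Boolean formula true. Induction on $\varphi$ and downward closure give:
\begin{itemize}
\item[$(*)$] $\calA\models_T\varphi$ if and only if $T$ can be coloured so that each leaf is satisfied by the team of those assignments whose colour contains it.
\end{itemize}

Let $\sigma$ have an $r$-ary symbol $R_p$ for each truth assignment $p$ to the first-order atoms of $\varphi$. The fact $R_p(\vec a)$ \emph{asserts} that these atoms have the truth values $p$ at $\vec a$. An instance is \emph{inconsistent} if it asserts a false equality, a false inequality, or two contradictory literals. This is always witnessed by at most two facts. The conflicts are:
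\begin{itemize}
\item the inconsistent sets of at most two facts, with any colours;
\item a fact $R_p(\vec a)$ whose colour contains a literal that is false under $p$;
\item two facts whose colours share a dependence atom that their tuples violate.
\end{itemize}

Given an instance $B$ over $[n]$, let $T_B$ consist of its tuples, and let the relations of $\calA_B$ contain the tuples that $B$ asserts to be in them. By $(*)$, $B$ is colourable if and only if it is consistent and $\calA_B\models_{T_B}\varphi$. Consistency, $\calA_B$, and $T_B$ are computable in $\AC$. This proves the first statement.

For the second, let $\calA\not\models_T\varphi$. By $(*)$ and propositional compactness, we may assume that $T$ is finite. Record each assignment of $T$ as a fact $R_p(\vec a)$, where $p$ gives the truth values in $\calA$. A subset of the resulting instance is colourable exactly when the corresponding subteam satisfies $\varphi$.
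\end{proof}

We now introduce the notion of witness that we keep track of while reducing the depth of a circuit. Let $H,H'$ be instances over $W$, and let $\vec z,\vec z\,'$ be equally long tuples, each with distinct entries. We write
\[
(H,\vec z)\leq_m(H',\vec z\,')
\]
if for every $P\subseteq H$ with $|P|\leq m$ there is a permutation $\rho$ of $W$ with $\rho\vec z=\vec z\,'$ and $\rho P\subseteq H'$. The induced equivalence is denoted by $\equiv_m$, and its classes are called \emph{$m$-types}. If $\vec s$ enumerates a set $S$, then $H\equiv_{S,m}H'$ means $(H,\vec s)\equiv_m(H',\vec s)$. For $m\geq1$, this implies $H|S=H'|S$.

The $m$-type of $(H,\vec s)$ is determined by the isomorphism types of the pairs $(P,\vec s)$ with $P\subseteq H$ and $|P|\leq m$. Choose one \emph{representative} $P\subseteq H$ for each isomorphism type that appears. The set consisting of $S$ and the elements of all representatives is an \emph{$m$-hull} of $S$ in $H$. The number of $m$-types, the number of representatives, and the size of a hull are all bounded in terms of $\sigma$, $m$, and $|S|$.

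\begin{definition}
A Boolean function $f$ on the instances over $W$ has \emph{$m$-certificates for $b\in\{0,1\}$} if for every $H$ with $f(H)=b$ there is a set $S\subseteq W$ with $|S|\leq m$ such that $H'\equiv_{S,m}H$ implies $f(H')=b$.
\end{definition}

A disjunction of functions with $m$-certificates for $1$ again has $m$-certificates for $1$. The next lemma restores certificates for $0$.

\begin{lemma}[Switching lemma]\label{lem:switch}
Fix a colouring problem. For every $m\geq1$ there is an integer $C$, and for every integer $c\geq1$ there is an $m'\geq 1$, such that for all sufficiently large $n$ there is a set $W$ with $n\leq|W|\leq n^C$ and the following property. Suppose we are given at most $n^c$ Boolean functions on the instances over $W$, each with $m$-certificates for $1$. Then there is a map $\Phi$ from instances over $[n]$ to instances over $W$ such that:
\begin{enumerate}
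\item $\Phi(B)$ is colourable if and only if $B$ is colourable.
\item For each given function $f$, the function $f\circ\Phi$ has $m'$-certificates for both values.
\end{enumerate}
\end{lemma}

We postpone the proof to Section~\ref{sec:switch}.

\begin{theorem}\label{thm:bounded}
Every colouring problem in $\AC$ is $k$-bounded for some $k$.
\end{theorem}
\begin{proof}
Suppose that uncolourability of instances over $[n]$, $n\geq 2$, is computed by circuits of depth $d$ and size at most $n^c$. The input literals have $m_0$-certificates for both values, where $m_0\geq1$ bounds the arities. For $j=1,\dots,d$, let $C_j$ be given by Lemma~\ref{lem:switch} for $m_{j-1}$. Let $m_j$ be the value $m'$ that the lemma gives for $m_{j-1}$ and $c_j=cC_1\cdots C_j$.

Take any sufficiently large $n_d$. For $j=d,\dots,1$, let $n_{j-1}$ be the size of the set $W$ that the lemma provides for $m_{j-1}$, $c_j$, and $n_j$, and identify this set with $[n_{j-1}]$. The circuit for $[n_0]$ has at most $n_j^{c_j}$ gates, for every $j\geq 1$.

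We construct maps $\Psi_j$ from instances over $[n_j]$ to instances over $[n_0]$ that preserve colourability in both directions, and such that every gate of depth at most $j$, composed with $\Psi_j$, has $m_j$-certificates for both values. Let $\Psi_0$ be the identity. Given $\Psi_{j-1}$, each gate of depth at most $j$, composed with $\Psi_{j-1}$, has $m_{j-1}$-certificates for $1$ if it is an OR gate or an input, and for $0$ if it is an AND gate. Apply the lemma to these functions, negating those of the latter kind, and put $\Psi_j=\Psi_{j-1}\circ\Phi$.

For $j=d$, we conclude that uncolourability over $[n_d]$ has $m_d$-certificates, where $m_d$ does not depend on $n_d$. Let $B$ be uncolourable. We may assume that $B$ is an instance over $[n_d]$. Take a certificate $S$ for $B$, and let $B'\subseteq B$ be the union of the representatives for $S$ and $m_d$. Then $B'\equiv_{S,m_d}B$, so $B'$ is uncolourable, and $|B'|$ is bounded in terms of $\sigma$ and $m_d$.
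\end{proof}

Putting these results together, we obtain the announced characterization.

\begin{corollary}\label{cor:main}
For every $\DQF(\tau)$-formula $\varphi$, the following statements are equivalent:
\begin{enumerate}
\item $\varphi$ is coherent.
\item $\varphi$ is rewritable to a universal first-order sentence.
\item $\varphi$ is $\FO$-rewritable.
\item $\varphi$ is $\FO$-rewritable in the finite.
\item $\MC(\varphi)$ is in non-uniform $\AC$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:kontinen} gives $1\Rightarrow2$, and $2\Rightarrow3\Rightarrow4\Rightarrow5$ are immediate. Lemma~\ref{lem:colour} and Theorem~\ref{thm:bounded} give $5\Rightarrow1$.
\end{proof}

The equivalence of the first three statements is the theorem of Barlag et al.~\cite{Barlag}.

\section{Proof of the switching lemma}\label{sec:switch}

Fix a colouring problem over $\sigma$ and an integer $m\geq1$. Let $w\geq1$ bound the arities in $\sigma$ and the size of an $m$-hull of any set of at most $m$ elements. Constants may depend on these data but not on $n$, which is assumed to be sufficiently large.

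The map $\Phi$ first pads $B$ with many fresh copies of each small configuration that is frequent in $B$, and then renames all elements at random. A witness that uses replaceable elements of $B$ can be moved into the padding. The padding is so much larger than $B$ that, after renaming, any list of witnesses containing many unmoved ones also contains a moved one.

\subsection{Padding an instance}

\paragraph{Virtual facts}
We define vocabularies $\sigma=\sigma_w\subseteq\dots\subseteq\sigma_0$, together with a notion of \emph{closed} set of facts, by downward recursion. Every set of $\sigma_w$-facts is closed. For $1\leq\ell\leq w$, a \emph{pattern of level $\ell$} is a closed set $Q(\vec x;\vec y)$ of $\sigma_\ell$-facts on variables $x_1,\dots,x_s,y_1,\dots,y_r$, where $r\geq1$ and $s+r\leq w$. The numbers $s$ and $r$ are part of the pattern, and a variable need not be used.

The vocabulary $\sigma_{\ell-1}$ adds to $\sigma_\ell$ an $s$-ary symbol $[Q]_\ell$ for each such pattern. We use this symbol only with distinct arguments, and we call $[Q]_\ell(\vec a)$ a \emph{virtual fact of level $\ell$}. Its \emph{consequences} are:
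\begin{itemize}
\item the facts of $Q(\vec a;\vec y)$ that do not meet $\vec y$;
\item the facts $[Q']_{\ell'}(\vec a\,')$, where $\ell\leq\ell'\leq w$, $\vec a\,'$ is a subtuple of $\vec a$, and $Q'(\vec a\,';\vec y)$ consists of the $\sigma_{\ell'}$-facts of $Q(\vec a;\vec y)$ on $\vec a\,'\vec y$.
\end{itemize}
A set is closed if it contains all consequences of its virtual facts. Closedness is preserved by unions, by restriction to a set of elements, and by restriction to a vocabulary $\sigma_{\ell'}$. In particular, $Q'$ above is a pattern.

\paragraph{Saturation}
Let $M$ be a constant, to be fixed in Lemma~\ref{lem:preserve}. Given a $\sigma$-instance $B$ over $[n]$, put $B_w=B$. Obtain $B_{\ell-1}$ from $B_\ell$ by adding every $[Q]_\ell(\vec a)$ over $[n]$ that has $M$ \emph{witnesses}. These are tuples $\vec b$ in $[n]$ with $Q(\vec a;\vec b)\subseteq B_\ell$, such that all entries of $\vec a$ and of the $M$ tuples are distinct.

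Each $B_\ell$ is closed, because the witnesses of a virtual fact also witness its virtual consequences. The map $B\mapsto B_0$ is monotone and commutes with permutations of $[n]$. Moreover, each fact of $B_0$ is derived from boundedly many facts of $B$. Hence there is a constant $q\geq 1$ such that
\begin{equation}\label{eq:q}
\text{if $|U|\leq(m+M)w$, then $B_0|U\subseteq P_0$ for some $P\subseteq B$ with $|P|\leq q$.}
\end{equation}

\paragraph{The set $W$}
Let $W_0=[n]$, and fix a separate set of $n$ \emph{tags}. For every virtual fact $\beta=[Q]_\ell(a_1,\dots,a_s)$ with arguments in $W_{\ell-1}$, every tag $g$, and every \emph{index} $j\in[\mu_{\ell,s}]$, create a tuple of new elements
\[
\big((\beta,g,j,1),\dots,(\beta,g,j,r)\big),
\]
where $r$ is the number of $y$-variables of $Q$. We call this tuple a \emph{block of $\beta$}. The block and its elements have \emph{level} $\ell$, \emph{arguments} $a_1,\dots,a_s$, and \emph{weight} $\mu_{\ell,s}$. Elements of $W_0$ have level $0$ and weight $1$. Let $W_\ell$ consist of all elements of level at most $\ell$, and let $W=W_w$.

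Elements are thus nested expressions, and we may speak of the elements and tags that \emph{occur} in them; every element occurs in itself. A tuple of at most $2w$ elements contains at most $e$ occurrences of tags and of elements of $W_0$, where $e$ depends only on $w$.

To define the weights, order the pairs $(\ell,s)$ by increasing $\ell$ and, for equal $\ell$, by decreasing $s$. Let $N_{\ell,s}$ be $n$ plus the number of elements created for earlier pairs, and put
\[
\mu_{\ell,s}=N_{\ell,s}^{\,w+e+3}.
\]
The weights increase strictly along this order, and $n\leq|W|\leq n^C$ for a constant $C$.

The \emph{$\ell$-support} $\supp_\ell(z)$ is $\{z\}$ if $z\in W_\ell$. Otherwise it is the union of the $\ell$-supports of the arguments of $z$. For tuples, we take the union over all entries. A permutation $\pi$ of $W_\ell$ extends to the higher levels by $(\beta,g,j,i)\mapsto(\pi\beta,g,j,i)$, and we use the same name for the extension. The element $\pi z$ depends only on the restriction of $\pi$ to $\supp_\ell(z)$.

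\paragraph{Expansion}
Put $H_0=B_0$. The $\sigma_\ell$-instance $H_\ell$ over $W_\ell$ consists of the $\sigma_\ell$-facts of $H_{\ell-1}$ and of the sets $Q(\vec a;\vec u)$, for all $[Q]_\ell(\vec a)\in H_{\ell-1}$ and all blocks $\vec u$ of $[Q]_\ell(\vec a)$. Define $F(B)=H_w$. All $H_\ell$ are closed, which implies:
\begin{itemize}
\item[$(\star)$] A fact of $H_\ell$ either belongs to $H_{\ell-1}$, or it meets exactly one block $\vec u$ of level $\ell$. In the latter case, the virtual fact $[Q]_\ell(\vec a)$ of $\vec u$ is in $H_{\ell-1}$, and the fact belongs to $Q(\vec a;\vec u)$.
\end{itemize}

Every fact of $F(B)$ is produced by a single fact of $H_\ell$, and this production commutes with permutations of $W_\ell$. Let $H'_\ell$ be the instances obtained from another instance $B'$, let $\vec s$ enumerate $\supp_\ell(\vec z)$, and let $\pi$ be a permutation of $W_\ell$. It follows that
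\begin{equation}\label{eq:transfer}
(H_\ell,\vec s)\leq_m(H'_\ell,\pi\vec s)\quad\Longrightarrow\quad(F(B),\vec z)\leq_m(F(B'),\pi\vec z).
\end{equation}
The case $\ell=0$, together with \eqref{eq:q}, gives
\begin{equation}\label{eq:base}
B\equiv_{S,q}B'\ \text{ and }\ \supp_0(\vec z)\subseteq S\quad\Longrightarrow\quad(F(B),\vec z)\equiv_m(F(B'),\vec z).
\end{equation}

\begin{lemma}\label{lem:preserve}
For a suitable constant $M$, the instance $F(B)$ is colourable if and only if $B$ is.
\end{lemma}
\begin{proof}
One direction follows from $B\subseteq F(B)$. For the other, we extend the colouring problem from $\sigma_\ell$ to $\sigma_{\ell-1}$, for $\ell=w,\dots,1$. The colours of $[Q]_\ell$ are all maps that assign a colour to each fact of $Q$. To \emph{double} a set of coloured $\sigma_{\ell-1}$-facts, replace each $[Q]_\ell(\vec a)$ in it by two coloured copies $Q(\vec a;\vec u)$ and $Q(\vec a;\vec u\,')$ on fresh tuples, omitting the facts on $\vec a$. A set of one or two coloured facts is a conflict if its double contains a conflict. Let $M$ be $6w$ times the largest number of colours of a symbol in $\sigma_0$.

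Suppose that $B_\ell$ has a conflict-free colouring. For each virtual fact $[Q]_\ell(\vec a)\in B_{\ell-1}$, at least $6w$ of its witnesses induce the same colouring of $Q$. Give the virtual fact this colour. The double of one or two facts has at most $2w$ old elements and at most four fresh tuples. We can replace these tuples, one after another, by witnesses of the right colour, since each choice has to avoid at most $5w$ elements. The double is therefore isomorphic to a coloured subset of $B_\ell$ and contains no conflict. Hence $B_{\ell-1}$ is colourable.

Now suppose that $H_{\ell-1}$ has a conflict-free colouring. Colour each new fact of $H_\ell$ as prescribed by the colour of the virtual fact given by $(\star)$. Up to renaming, any two coloured facts of $H_\ell$ lie in the double of at most two facts of $H_{\ell-1}$. Hence $H_\ell$ is colourable. Since $H_0=B_0$, the lemma follows.
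\end{proof}

\subsection{Moving a witness into the padding}

For $w$-tuples with distinct entries, write $(H',\vec z\,')\sqsubseteq(H,\vec z)$ if $(H',\vec z\,')\leq_m(H,\vec z)$ and the map $\vec z\mapsto\vec z\,'$ sends $H|\vec z$ into $H'$. This relation is transitive and depends only on the $m$-types of the two sides.

Let $K,V\subseteq[n]$ be disjoint. We say that $V$ is \emph{dispensable over $K$ in $B$} if, for every $U\subseteq[n]$ with $|U|\leq(m+M)w$, some permutation $\rho$ of $[n]$ fixes $K$ pointwise and satisfies $\rho(B_0|U)\subseteq B_0$ and $\rho U\cap V=\emptyset$. An element or block is \emph{live} if its $0$-support meets $V$.

\begin{lemma}\label{lem:move}
Let $\vec z$ be a $w$-tuple of distinct elements of $W$ with $\supp_0(\vec z)=K\cup V$, where $V\neq\emptyset$ is dispensable over $K$ in $B$. Then there are a level $\ell\geq1$, a virtual fact $\beta$ of level $\ell$ on $W_{\ell-1}$, and a tuple $\vec v$ of distinct live elements of $W_\ell$, of the same length as the blocks of $\beta$, such that:
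\begin{enumerate}
\item The arguments of $\beta$ are entries of $\vec z$, and $\vec v$ shares an entry with $\vec z$. The entries of $\vec v$ have smaller weight than the blocks of $\beta$.
\item Let $\vec u$ be a block of $\beta$ whose tag does not occur in $\vec z$, and let $\pi_{\vec u}$ be the permutation of $W_\ell$ that exchanges $\vec v$ and $\vec u$ entrywise. Then $(F(B),\pi_{\vec u}\vec z)\sqsubseteq(F(B),\vec z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a block \emph{open} if it is live, shares an entry with $\vec z$, and has an argument that is not an entry of $\vec z$.

\emph{Case 1: there is an open block.} Let $\vec v$ be an open block of maximal level, and let $\ell$ be its level.

If there is no open block, then by descending through arguments we see that every live element occurring in $\vec z$ is an entry of $\vec z$. In particular, this holds for the elements of $V$. As $\vec z$ has only $w$ entries, there is a least $\ell\in[w]$ such that $\vec z$ has no live entry of level $\ell$.

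\emph{Case 2: there is no open block and $\ell\geq2$.} Let $\vec v$ be a live block of level $\ell-1$ that shares an entry with $\vec z$.

\emph{Case 3: there is no open block and $\ell=1$.} Let $\vec v$ enumerate $V$.

In all three cases, no block of level greater than $\ell$ is open. We now define $\beta=[Q']_\ell(\vec a\,')$.

In Cases 1 and 2, let $[Q]_k(\vec a)$ be the virtual fact of $\vec v$, so that $k\in\{\ell,\ell-1\}$. Let $\vec a\,'$ consist of those arguments that are entries of $\vec z$. If $[Q]_k(\vec a)\in H_{k-1}$, let $\beta$ be its virtual consequence of level $\ell$ with arguments $\vec a\,'$. Then $\beta\in H_{\ell-1}$ by closedness. Otherwise let $Q'$ be empty. The blocks of $\beta$ are heavier than $\vec v$, since they have fewer arguments in Case 1 and a higher level in Case 2.

In Case 3, let $\vec a\,'$ list the entries of $\vec z$ that lie in $K$, and let $Q'(\vec a\,';\vec v)=B_1|\vec a\,'\vec v$. Given $j<M$ disjoint witnesses for $\beta$, dispensability maps them to $j$ disjoint witnesses that avoid $V$, and $\vec v$ is then a further one. By induction, $\beta$ has $M$ witnesses, so $\beta\in H_0$.

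This proves the first statement. For the second, fix $\vec u$, write $\pi=\pi_{\vec u}$, and let $\vec s$ enumerate $\supp_\ell(\vec z)$. We establish three claims.
\begin{enumerate}
\item[(a)] Both $Q'(\vec a\,';\vec v)$ and $Q'(\vec a\,';\vec u)$ are contained in $H_\ell$, and the latter set contains every fact of $H_\ell$ that meets $\vec u$.
\item[(b)] Every fact of $H_\ell|\vec z$ that meets $\vec v$ belongs to $Q'(\vec a\,';\vec v)$.
\item[(c)] For every $P\subseteq H_\ell$ with $|P|\leq m$, there is a permutation $\rho$ of $W_\ell$ that fixes $\pi\vec s$ and maps $P$ to a set of facts of $H_\ell$ that do not meet $\vec v$.
\end{enumerate}

Claim (a) follows from the choice of $\beta$ and $(\star)$.

In Case 1, Claim (b) follows directly from $(\star)$. In the other two cases, the fact cannot meet a block of level $\ell$. Indeed, by $(\star)$ such a block would have an argument in $\vec v$, so $\vec z$ would have a live entry of level $\ell$. The fact therefore belongs to $H_{\ell-1}$. We conclude by $(\star)$ in Case 2 and by the definition of $Q'$ in Case 3.

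For Claim (c), note that every entry of $\pi\vec s$ is an entry of $\vec u$, or an entry of $\vec s$ outside $\vec v$. In Cases 1 and 2, let $\rho$ exchange $\vec v$ with another block of $[Q]_k(\vec a)$ whose tag occurs in none of $P$, $\vec z$, and $\vec u$. This permutation of $W_k$ extends to an automorphism of $H_\ell$, and $\rho P$ does not meet $\vec v$. It fixes $\vec u$, because $\vec a\,'$ lies in $W_{k-1}$. It also fixes the entries of $\vec s$ outside $\vec v$. In Case 1 this is clear, and in Case 2 it holds because no live element of level $\ell$ occurs in $\vec z$. In Case 3, all entries of $\pi\vec s$ have their $0$-support in $K$. The set $P$ is produced by at most $m$ facts of $B_0$. Applying dispensability to the set of their arguments yields $\rho$.

By (a), $\pi$ maps every fact of $H_\ell$ that does not meet $\vec v$ into $H_\ell$. So, with $P$ and $\rho$ as in (c), the permutation $\pi\rho$ maps $P$ into $H_\ell$ and $\pi\vec s$ to $\vec s$. Hence $(H_\ell,\pi\vec s)\leq_m(H_\ell,\vec s)$, and \eqref{eq:transfer} gives $(F(B),\pi\vec z)\leq_m(F(B),\vec z)$.

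It remains to show that $\pi(H_i|\vec z)\subseteq H_i$ for $i=\ell,\dots,w$. For $i=\ell$, this follows from (a) and (b). Let $i>\ell$ and $\alpha\in H_i|\vec z$. If $\alpha\in H_{i-1}$, the induction hypothesis applies. Otherwise, by $(\star)$, the fact $\alpha$ meets a block of level $i$ and is produced by the virtual fact $\beta'\in H_{i-1}$ of that block. If the block is live, then $\beta'$ is on $\vec z$, since the block is not open. Then $\pi\beta'\in H_{i-1}$, and so $\pi\alpha\in H_i$. If the block is not live, then no entry of $\vec v$ or $\vec u$ occurs in it, and $\pi\alpha=\alpha$.
\end{proof}

Let the weight of a tuple be the sum of the weights of its entries. Then $\pi_{\vec u}\vec z$ is strictly heavier than $\vec z$, because entries in $\vec v$ gain weight and all other entries keep theirs.

\subsection{Random renaming}

Let $\Gamma$ be the product of the symmetric groups on the index sets $[\mu_{\ell,s}]$. It acts on $W$ by permuting indices wherever they occur. This action preserves weights, $0$-supports, tags, and every instance $F(B)$. On tuples of length at most $2w$ it has $O(n^e)$ orbits, since an orbit is determined by the expression in which indices are recorded only up to equality.

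A \emph{move} is a quadruple $(\vec v,\beta,g,O)$ that arises as follows. The pair $\vec v,\beta$ is given by Lemma~\ref{lem:move} for some $B,K,V,\vec z$. The tag $g$ does not occur in $\vec z$. Finally,
\[
O=\{\gamma\vec z\mid\gamma\in\Gamma\text{ fixes $\vec v$ and the arguments of $\beta$}\}.
\]
Let $\calT$ be the set of blocks of $\beta$ with tag $g$. Put $O_{\vec u}=\pi_{\vec u}O$ for $\vec u\in\calT$, and put $O_{\vec v}=O$. A set $Z\subseteq W^w$ \emph{refuses} the move if it intersects $O$ but none of the sets $O_{\vec u}$ with $\vec u\in\calT$.

Moves numbered $1,\dots,t$ are \emph{independent} if, for all $i\neq j$, no entry of $\vec v_i$ or of a block in $\calT_i$ occurs in a tuple of any of the sets $O_{j,\vec u}$, where $\vec u\in\calT_j\cup\{\vec v_j\}$.

\begin{lemma}\label{lem:random}
Let $Y\subseteq W^w$, and let $\lambda$ be a uniformly random permutation of $W$. The probability that $\lambda Y$ refuses some $t$ independent moves is at most $n^{-t}$.
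\end{lemma}
\begin{proof}
Fix $t$ independent moves. The tuples in $\calT_i\cup\{\vec v_i\}$ are pairwise disjoint. Any permutation $h$ of them defines, entrywise, a permutation of $W_{\ell_i}$ and hence of $W$. Since the tag $g_i$ does not occur in $O_i$, we have $hO_{i,\vec u}=O_{i,h\vec u}$. By independence, $h$ fixes $O_{j,\vec u}$ for $j\neq i$.

For each choice of $\vec u_i\in\calT_i\cup\{\vec v_i\}$, $i\in[t]$, consider the event that, for every $i$, the set $\lambda Y$ intersects $O_{i,\vec u}$ exactly for $\vec u=\vec u_i$. These events are pairwise disjoint. They are equally likely, because $h\lambda$ is uniformly distributed. Therefore $\lambda Y$ refuses all $t$ moves with probability at most $\prod_i|\calT_i|^{-1}$.

We now count the moves for which $\beta$ has level $\ell$ and $s$ arguments, so that $|\calT|=\mu_{\ell,s}$. The entries of $\vec v$ and the arguments $\vec a\,'$ of $\beta$ are at most $w$ elements, all of weight less than $\mu_{\ell,s}$. So there are $O(N_{\ell,s}^w)$ choices for $\vec v$ and $\beta$. There are $n$ choices for $g$. The set $O$ is then determined by the $\Gamma$-orbit of $\vec z\,\vec v\,\vec a\,'$. Since $N_{\ell,s}\geq n$, the sum of $|\calT|^{-1}$ over all moves is $O(n^{-2})$, hence at most $1/n$. The union bound completes the proof.
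\end{proof}

We can now prove the switching lemma.

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
For a given function $f$ and an $m$-type $p$ of $w$-tuples, let $Y_{f,p}$ be the set of tuples $\vec z$ of $w$ distinct elements such that $(H',\vec z)\sqsubseteq p$ implies $f(H')=1$ for all $H'$. Suppose $f(H)=1$. Let $S$ be a certificate, and let $\vec z$ be a $w$-tuple of distinct elements containing an $m$-hull of $S$ in $H$. Then $(H',\vec z)\sqsubseteq(H,\vec z)$ implies $H'\equiv_{S,m}H$, because $H'$ contains all the representatives. So $\vec z\in Y_{f,p}$ for the type $p$ of $(H,\vec z)$.

Put $t=c+1$. There are $O(n^c)$ sets $Y_{f,p}$. By Lemma~\ref{lem:random}, we can fix $\lambda$ so that no $\lambda Y_{f,p}$ refuses $t$ independent moves. Define $\Phi(B)=\lambda^{-1}F(B)$. By Lemma~\ref{lem:preserve}, this map preserves colourability in both directions. By the previous paragraph,
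\begin{equation}\label{eq:terms}
f(\Phi(B))=1\iff(F(B),\vec z)\sqsubseteq p\ \text{ for some $p$ and some }\vec z\in\lambda Y_{f,p}.
\end{equation}

Let $h$ bound the size of a $q$-hull of a set of at most $e$ elements. By the sunflower lemma~\cite{ER} and the pigeonhole principle, there is a constant $L$ with the following property: among any $L$ distinct sets of size at most $e$, each labelled with an $m$-type of $w$-tuples, there are $t+h+1$ with the same label whose pairwise intersections all coincide. Put $m'=\max(q,e,L2^eh)$.

Certificates for $1$ exist by \eqref{eq:base} and \eqref{eq:terms}: take $S=\supp_0(\vec z)$. Towards a contradiction, suppose that $f(\Phi(B))=0$ and that $B$ has no $m'$-certificate.

\emph{A sequence of heaviest witnesses.} We build sets $\emptyset=S_0\subseteq\dots\subseteq S_L$ of size at most $m'$. Since $S_{i-1}$ is not a certificate, there is an instance $B^i\equiv_{S_{i-1},q}B$ with $f(\Phi(B^i))=1$. Choose $p_i$ and $\vec z_i$ as in \eqref{eq:terms} for $B^i$, with $\vec z_i$ of maximal weight. Let $A_i=\supp_0(\vec z_i)$. Then $A_i\not\subseteq S_{i-1}$, since otherwise \eqref{eq:base} and \eqref{eq:terms} would give $f(\Phi(B))=1$. Obtain $S_i$ from $S_{i-1}$ by adding, for each $K\subseteq A_i$, a fixed $q$-hull $U_K$ of $K$ in $B$.

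The sets $A_i$ are distinct. Hence there are $t+h+1$ indices with the same type $p_i=p$ such that $A_i=K\cup V_i$, where $K$ and the sets $V_i$ are pairwise disjoint. Discard the first of these indices, and discard the at most $h$ indices for which $V_i$ intersects $U_K$. Let $I$ be a set of $t$ remaining indices. For $i\in I$, we have $K\subseteq U_K\subseteq S_{i-1}$, and therefore $V_i\neq\emptyset$.

\emph{Each $V_i$, $i\in I$, is dispensable over $K$ in $B^i$.} Given $U$, take $P\subseteq B^i$ as in \eqref{eq:q}. Some permutation fixing $K$ maps $P$ into $B$, and a further one maps the image into $B|U_K$. Moreover, $B|U_K\subseteq B^i$, because $U_K\subseteq S_{i-1}$. We thus obtain a permutation $\rho$ that fixes $K$ and maps $P$ to a subset of $B^i$ that does not meet $V_i$. As $n$ is large, we can alter $\rho$ outside $K$ and the elements of $P$ so that $\rho U\cap V_i=\emptyset$. Then $\rho((B^i)_0|U)\subseteq(\rho P)_0\subseteq(B^i)_0$, as required.

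\emph{The contradiction.} For $i\in I$, apply Lemma~\ref{lem:move} to $B^i,K,V_i,\vec z_i$. Choose distinct tags $g_i$ that occur in none of the tuples $\vec z_j$. This gives $t$ moves. The tuples in $O_{j,\vec u}$ have $0$-support in $K\cup V_j$, and their tags are $g_j$ or tags of $\vec z_j$. On the other hand, the $0$-support of each entry of $\vec v_i$ intersects $V_i$, and the blocks in $\calT_i$ have tag $g_i$. So the moves are independent.

The set $\lambda Y_{f,p}$ contains $\vec z_i\in O_i$. Now let $\vec u\in\calT_i$, and let $\gamma\in\Gamma$ fix $\vec v_i$ and the arguments of $\beta_i$. Then $\gamma^{-1}\vec u\in\calT_i$ and $\pi_{\vec u}\gamma=\gamma\pi_{\gamma^{-1}\vec u}$. Indeed, the two sides agree on $W_{\ell_i}$ and permute the indices of higher levels in the same way. Since $\gamma$ is an automorphism of $F(B^i)$, Lemma~\ref{lem:move} shows that every $\vec z\in O_{i,\vec u}$ satisfies
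\[
(F(B^i),\vec z)\sqsubseteq(F(B^i),\vec z_i)\sqsubseteq p
\]
and is heavier than $\vec z_i$. By maximality, $\vec z\notin\lambda Y_{f,p}$. Thus $\lambda Y_{f,p}$ refuses $t$ independent moves, contrary to the choice of $\lambda$.
\end{proof}

\section{Limits of the characterization}\label{sec:limits}

Over all structures, $\FO$-rewritability implies coherence for universal formulas too~\cite{Barlag}. In the finite, it does not. The example below combines the idea behind Tait's counterexample~\cite{Tait} with the graph-theoretic reading of $\dep(x,y)\vee\dep(y,x)$ from~\cite{FKM}.

\begin{proposition}
There is an incoherent formula without existential quantifiers that is $\FO$-rewritable in the finite.
\end{proposition}
\begin{proof}
Let $\theta(x,y)$ be a universal first-order formula stating that $<$ is a strict linear order and that one of the following holds: $x=y$; $y$ is the successor of $x$; one of $x,y$ is the least element and the other is the greatest. Let
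\[
\varphi=\theta(x,y)\wedge\big(\dep(x,y)\vee\dep(y,x)\big).
\]
View a team as the edge set of a bipartite graph between $x$-values and $y$-values. It satisfies the disjunction if and only if its edges can be assigned injectively to endpoints. This happens exactly when no component has more edges than vertices.

On a linear order with $n\geq3$ elements, the pairs satisfying $\theta$ form a cycle of length $2n$ with one chord. This team fails $\varphi$, while all its proper subteams satisfy $\varphi$. So $\varphi$ is incoherent. On at most two elements, the disjunction always holds. Hence a non-empty team $T$ on a finite structure satisfies $\varphi$ if and only if all its pairs satisfy $\theta$, and either there are at most two elements or some pair satisfying $\theta$ is missing from $T$. This is a first-order condition.
\end{proof}

The next example shows that polynomial size cannot be relaxed to quasipolynomial size. Here and in Section~\ref{sec:deciding}, we read assignments as clauses, as in Kontinen's hardness proofs~\cite{Kontinen}. We use variables $c_0,c_1$ that are forced to be constant and distinct by $\dep(c_0)\wedge\dep(c_1)\wedge c_0\neq c_1$, and we denote their values by $0$ and $1$.

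\begin{proposition}
There is an incoherent quantifier-free formula $\varphi$ such that $\MC(\varphi)$ has constant-depth circuits of size $n^{O(\log n)}$. In particular, $\MC(\varphi)$ is neither in $\AC$ nor $\LOGSPACE$-hard under $\AC$ reductions.
\end{proposition}
\begin{proof}
For $i=0,1,2$, take variables $x_i,h_i,u_i$ and write $v_i=(x_i,h_i)$. Let
\[
\psi=\bigvee_{i=0}^2\big((u_i=c_0\vee u_i=c_1)\wedge\dep(x_ih_i,u_i)\big).
\]
Read an assignment as the disjunction of the conditions $f_i(v_i)=u_i$ over all $i$ with $u_i\in\{0,1\}$. A team satisfies $\psi$ if and only if some Boolean functions $f_0,f_1,f_2$ satisfy all these clauses. Let $P$ be a unary predicate. Let $\alpha$ state that $c_0,c_1$ are constant and distinct, and that each clause has one of the following forms:
\begin{itemize}
\item \emph{root}: $f_0(0,0)=0$;
\item \emph{leaf}: $f_0(x_0,1)=1$;
\item \emph{link}: $f_0(v)=0\vee f_i(v)=1$, where $i\in\{1,2\}$;
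\item \emph{branch}: $f_0(v_0)=1\vee f_1(v_1)=0\vee f_2(v_2)=0$, where $h_0\neq1$, $h_1=h_2$, $P(x_1)$, and $\neg P(x_2)$.
\end{itemize}
In addition, $\alpha$ requires that, among the branch clauses, $h_0$ determines $h_1$ and each $v_i$ determines the other two. Then $\alpha$ is quantifier-free and $2$-coherent. Put $\varphi=\alpha\wedge\psi$.

Assume that $\alpha$ holds. The clauses are Horn, so they are unsatisfiable exactly when the root clause is present and $f_0(0,0)=1$ is derivable. A derivation is a binary tree labelled by pairs $v$. By induction on the depth, nodes of equal depth have the same $h$-component and distinct labels. The leaves are the nodes with $h=1$, so they all have the same depth $d$, and $2^d\leq n$.

Each label has at most one branch clause. Hence a derivation exists if and only if, for some $d\leq\log_2n$, every word in $\{1,2\}^d$ describes a path of branch and link clauses from $(0,0)$ to a leaf clause. There are $n^{O(\log n)}$ possible paths, which gives the circuits. On the other hand, the root clause and the clauses of a single tree of depth $d$ form a failing team whose failing subteams all have at least $2^d$ elements. So $\varphi$ is incoherent.

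The last statement follows from Corollary~\ref{cor:main} and from the fact that parity has no constant-depth circuits of quasipolynomial size~\cite{Hastad}.
\end{proof}

\section{The complexity of deciding coherence}\label{sec:deciding}

In this section, we answer the two questions of Barlag et al. For fixed $k$, the \textsc{$k$-Coherence} problem asks whether a given formula is $k$-coherent. We use two upper bounds from~\cite{Barlag}. For $\DQF$, the problem is in $\coRE$, even when $k$ is part of the input. For $\PDL$ and fixed $k\geq2$, it is in $\PiE=\mathsf{coNEXPTIME}^{\mathsf{NP}}$.

Both lower bounds use the following reduction from entailment. It extends the product argument by which Barlag et al.\ reduce from validity. Let $\theta_k$ be the disjunction of $k$ copies of $\dep(z_1)\wedge\dots\wedge\dep(z_k)$, where the $z_i$ are fresh variables.

\begin{lemma}\label{lem:entail}
Let $k\geq2$, and let $\alpha,\psi$ be both in $\DQF$ or both in $\PDL$, with $\alpha$ $2$-coherent. Then $\alpha\models\psi$ if and only if $\alpha\wedge(\psi\vee\theta_k)$ is $k$-coherent.
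\end{lemma}
\begin{proof}
If $\alpha\models\psi$, then the formula is equivalent to $\alpha$, hence $k$-coherent.

Otherwise, let $S$ satisfy $\alpha$ but not $\psi$. We may assume that the universe has at least two elements. Let $X$ be a team of $k+1$ assignments to $z_1,\dots,z_k$. The team $S\times X$ satisfies $\alpha$, and each of its subteams with at most $k$ elements satisfies $\theta_k$. Suppose $S\times X=Y\cup Z$, where $Z$ satisfies $\theta_k$. Then some $s\in X$ is missing from the projection of $Z$. So $Y\supseteq S\times\{s\}$, and $Y$ fails $\psi$. Thus $S\times X$ witnesses that the formula is not $k$-coherent.
\end{proof}

\begin{theorem}\label{thm:undec}
The following statements hold for quantifier-free formulas over the empty vocabulary:
\begin{enumerate}
\item For every fixed $k\geq2$, \textsc{$k$-Coherence} is $\coRE$-complete.
\item The set of coherent formulas is $\Sigma^0_2$-complete.
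\end{enumerate}
\end{theorem}
\begin{proof}
Both upper bounds follow from the $\coRE$ bound above. For the lower bounds, let $\calM$ be a nondeterministic two-counter machine with distinct initial and halting states. Each transition sets a new state and increments one counter, decrements one positive counter, or checks that one counter is zero. Runs start with both counters at zero.

We use variables $c_0,c_1$, a variable $c_q$ for each state $q$, variables $a,b,u,v$, and two triples $D=(p,x,y)$ and $D'=(p',x',y')$ for configurations. Let $\alpha$ state that the $c$-variables are constant and pairwise distinct, that $\dep(a,b)\wedge\dep(b,a)\wedge b\neq c_0$ holds, and that each assignment is of one of four kinds:
\begin{itemize}
\item \emph{start}: $(u,v)=(1,1)$, and $D=D'$ consists of the initial state and two zeros;
\item \emph{link}: $(u,v)=(1,0)$ and $D=D'$;
\item \emph{step}: $(u,v)=(0,1)$, and $D'$ follows from $D$ by a transition;
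\item \emph{stop}: $(u,v)=(0,0)$, $D=D'$, and $p$ is the halting state.
\end{itemize}
In a step, an increment of the first counter is expressed by $x=a\wedge x'=b$, a decrement by $x=b\wedge x'=a$, and a zero test by $x=x'=c_0$, each together with $y=y'$. The second counter is treated symmetrically. The formula $\alpha$ is $2$-coherent. Let
\[
\psi=\dep(pxy,u)\vee\dep(p'x'y',v).
\]

Let $T$ satisfy $\alpha$. Then $T$ satisfies $\psi$ if and only if there are Boolean functions $f,g$ such that every assignment satisfies $f(D)=u$ or $g(D')=v$. A \emph{chain} of length $L$ consists of a start at $D_0$, links at $D_0,\dots,D_L$, steps from $D_i$ to $D_{i+1}$ for $i<L$, and a stop at $D_L$. Necessarily $L\geq1$. We claim that $T$ fails $\psi$ if and only if it contains a chain.

Given a chain, the start and the link at $D_0$ force $f(D_0)=1$. The steps and links then force $g(D_i)=f(D_i)=1$ for $i=1,\dots,L$, which violates the stop. Conversely, take the least $f,g$ such that a start at $D$ gives $g(D)=1$, a link at $D$ with $g(D)=1$ gives $f(D)=1$, and a step from $D$ to $D'$ with $f(D)=1$ gives $g(D')=1$. These functions satisfy all starts, links, and steps. If they violate a stop, then tracing back the derivation yields a chain. This proves the claim.

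The pairs $(a,b)$ in $T$ form a partial injection whose range omits $0$. Its iterates on $0$ are therefore distinct as long as they are defined, and we regard them as numerals. By induction along a chain, each $D_i$ consists of a state and two numerals, and the chain describes a halting run of $\calM$. Conversely, every halting run gives a chain over $\mathbb N$ that satisfies $\alpha$, with $c_0=0$ and $b=a+1$ throughout.

Thus $\alpha\models\psi$ if and only if $\calM$ has no halting run. The halting problem for these machines is complete for the recursively enumerable sets~\cite{Minsky}, so Lemma~\ref{lem:entail} gives the first statement.

For the second statement, we reduce from the problem of deciding whether a given recursively enumerable set $E$ is finite, which is $\Sigma^0_2$-complete~\cite{Soare}. From an index of $E$, one can compute a deterministic two-counter machine that halts from the counter values $(2^j,0)$ if and only if $j\in E$~\cite{Minsky}. Let $\calM$ put $1$ in its first counter, double it a nondeterministically chosen number $j$ of times, and then run this machine. It has one halting run for each $j\in E$ and no others.

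If $E$ is finite, then all chains have length at most some $L$, and $\alpha\wedge\psi$ is $(2L+3)$-coherent. If $E$ is infinite, consider the chain over $\mathbb N$ for some $j\in E$. Any chain contained in it has to leave the doubling phase with counter value $2^j$, so it has at least $2^j$ distinct steps. As $j$ can be arbitrarily large, $\alpha\wedge\psi$ is incoherent.
\end{proof}

By Corollary~\ref{cor:main}, it is also $\Sigma^0_2$-complete to decide whether a $\DQF$-formula is $\FO$-rewritable, and whether its model-checking problem is in $\AC$. Furthermore, no computable function of a coherent formula bounds the least $k$ for which it is $k$-coherent, since otherwise coherence would be in $\coRE$.

The restriction to $k\geq2$ is necessary. A $\DQF$-formula $\varphi$ is $1$-coherent if and only if it holds in the team of all assignments $s$ over $\mathbb N$ for which $\{s\}$ satisfies $\varphi$. By $(*)$, this says that a certain universal relational sentence has an infinite model, which is decidable~\cite{Ramsey}.

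\subsection{The propositional case}

Hannula~\cite{Hannula} proved that the following problem is $\PiE$-hard under polynomial-time many-one reductions: given a conjunction $\alpha$ of dependence atoms and a $\PDL$-formula $\psi$, decide whether $\alpha\models\psi$. This is also the form in which~\cite{Barlag} uses his result.

\begin{theorem}
For every fixed $k\geq2$, \textsc{$k$-Coherence} for $\PDL$ is $\PiE$-complete under polynomial-time many-one reductions.
\end{theorem}
\begin{proof}
Membership is shown in~\cite{Barlag}. Conjunctions of dependence atoms are $2$-coherent. By Lemma~\ref{lem:entail}, the map $(\alpha,\psi)\mapsto\alpha\wedge(\psi\vee\theta_k)$ is therefore a reduction from Hannula's problem.
\end{proof}

\section{Outlook}

We have shown that, for quantifier-free dependence logic, coherence is equivalent to model checking in $\AC$, and that this property is undecidable. We close with two questions.
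\begin{itemize}
\item Our proof bounds the coherence level of a formula in terms of the depth and the size exponent of its circuits, but the bound grows very quickly. What is the true growth rate?
\item The proof of Theorem~\ref{thm:undec} uses equality literals. Is coherence decidable for formulas built from dependence atoms alone?
\end{itemize}

\end{document}
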